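\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\defn}[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}

\numberwithin{equation}{section}

\newcommand{\fK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CA}{\mathsf{CA}_{\fK}}
\newcommand{\ABALG}{\mathsf{Ab}_{\fK}}
\newcommand{\TRIV}{\mathsf{Triv}_{\fK}}
\DeclareMathOperator{\End}{End}

\title[Cosmash associativity without a computer]{Cosmash associativity in varieties of algebras:\\ a proof without a computer}
\author{Claude}
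\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    In this article, we give a short proof of a theorem of Reimaa, Van~der Linden and Vienne: over any field, the commutative associative algebras form the only non-abelian operadic variety whose cosmash product is associative. The original proof relies on a Gr\"obner basis calculation with $96$ equations in $16$ unknowns. We replace it by an argument about four $2\times 2$ matrices, which is the same in every characteristic. It also yields the companion theorem on homogeneous varieties.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The question behind this article is why a condition on a \emph{category} of algebras should force the multiplication of its \emph{objects} to be commutative and associative. Here an \emph{algebra} is a vector space over a field $\fK$ with a bilinear multiplication, of which nothing further is required. The condition is associativity of the cosmash product.

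\subsection{The cosmash product}
The cosmash product $X\diamond Y$ is dual to the categorical smash product of Carboni and Janelidze~\cite{CJ}, and underlies the categorical theory of Higgins commutators~\cite{MM,HVdL}. It is called \emph{associative} when the canonical maps from $X\diamond(Y\diamond Z)$ and $(X\diamond Y)\diamond Z$ to the ternary cosmash product $X\diamond Y\diamond Z$ are invertible.

Reimaa, Van~der Linden and Vienne proved that a homogeneous variety with this property consists of commutative associative algebras~\cite[Theorem~8.14]{RVV}. They deduced that exactly three operadic varieties have the property: all commutative associative algebras, the algebras with zero multiplication, and the zero algebras~\cite[Theorem~9.2]{RVV}. See also the thesis~\cite{Vienne}. We reprove both results, over an arbitrary field, as Theorem~\ref{Theorem Homogeneous} and Theorem~\ref{Theorem Operadic}.

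\subsection{The two proofs}
The difficulty is to exclude the varieties in which $xy$ and $yx$ are linearly independent. The only earlier proof known to us is the one in~\cite{RVV}, which follows the method of~\cite{GMVdL}. It derives $96$ equations in the $16$ coefficients of the rules for moving brackets, and shows by computer that they have no solution. This takes two calculations over the integers and a third in characteristic~$2$. The authors report a certificate of about $130$\,MB.

We arrange $16$ such coefficients into four $2\times 2$ matrices. In degree three, we find that these have no common eigenvector: otherwise, a certain space would have both dimension one and even dimension. In degree four, we find that their span is closed under products. Over an algebraically closed field the span is then the full matrix algebra. The same degree four equation now provides a non-zero algebra morphism from $M_2(\fK)$ to $\fK$, which is absurd.

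The starting point, that surjectivity of the comparison maps gives identities while their injectivity gives linear independence, is taken from~\cite{RVV}. The degree four step adapts an idea of Baaj and Skandalis~\cite{BS}, Davydov~\cite{Davydov} and Militaru~\cite{Militaru} concerning the pentagon equation; see~\ref{Subsection Pentagon}. What we add is the use of that idea in this problem, together with the dimension count in degree three. No result of these articles is assumed. The quaternary cosmash products and the cross-effects of~\cite{RVV} are not needed either.

\subsection{Structure of the text}
Sections~\ref{Section Varieties} and~\ref{Section Cosmash} contain the definitions and the three examples. Section~\ref{Section Comparison} translates cosmash associativity into linear algebra. The main argument is in Section~\ref{Section Homogeneous}, which ends with the theorem on homogeneous varieties. The classification follows in Section~\ref{Section Operadic}, and Section~\ref{Section Final} comments on the origin and the scope of the method.

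\section{Homogeneous and operadic varieties}\label{Section Varieties}

We fix a field $\fK$ and use the terminology of~\cite{RVV}. A \defn{polynomial} is a linear combination of non-empty non-associative words, and a \defn{monomial} is a scalar multiple of one word. A polynomial is \defn{homogeneous} if each variable occurs equally often in all of its words. It is \defn{multilinear} in a finite set $S$ if each of its words contains every variable of $S$ exactly once, and no other variables.

A \defn{variety} is the class of all algebras on which some given polynomials vanish. It is \defn{homogeneous} if these polynomials can be chosen homogeneous, and \defn{operadic} if they can be chosen multilinear. Its \defn{identities} are all the polynomials that vanish on its members. We write $\CA$ for the variety of commutative associative algebras, $\ABALG$ for the variety of \defn{abelian} algebras, defined by $xy=0$, and $\TRIV$ for the one defined by $x=0$. All three are operadic.

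\begin{notation}
    Given a variety $\cV$ and a finite non-empty set $S$, let $F(S)$ be the free $\cV$-algebra on $S$, and let $P(S)\subseteq F(S)$ be the span of the words which are multilinear in $S$. We omit braces, as in $P(a,b,c)$, and regard $F(S)$ as a subalgebra of $F(S')$ when $S\subseteq S'$. We put
    \[
        E=P(x,y).
    \]
    This space is spanned by $xy$ and $yx$. Each $e\in E$ determines a bilinear operation $e(u,v)$ on every algebra in $\cV$. Hence for $a\notin S$ we have a linear map
    \[
        \mu_a\colon E\otimes P(S)\to P(S\cup\{a\})\colon e\otimes u\mapsto e(a,u).
    \]
\end{notation}

Homogeneity is used only through the following standard consequence of linearisation. We include a proof, since $\fK$ may be finite.

\begin{lemma}\label{Lemma Projection}
    If $\cV$ is homogeneous, then there is a linear map $\pi_S\colon F(S)\to P(S)$ which fixes the words that are multilinear in $S$ and sends all other words to zero.
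\end{lemma}
\begin{proof}
    Write $f_S$ for the part of a polynomial $f$ which is multilinear in $S$. We must show that if $f$ is an identity, then so is $f_S$. The identities form the ideal generated by the substitution instances of the defining polynomials, and the product of a homogeneous identity with a new variable is again one. So we may assume that $f=g(p_1,\dots,p_n)$, where $g$ is a homogeneous identity and the $p_i$ are polynomials.

    Replacing the monomials $u_1$, \dots, $u_m$ of the $p_i$ by distinct new variables, we obtain an identity $h$, all of whose words have the same length $k$, such that $f=h(u_1,\dots,u_m)$. Words of $h$ with a repeated variable contribute nothing to $f_S$. The rest of $h$ is the sum of the $h_Z$, where $Z$ runs through the sets of $k$ new variables. Each $h_Z(u_1,\dots,u_m)$ is homogeneous, so $f_S$ is the sum of some of them. Finally, $h_Z$ is an identity, because inclusion--exclusion gives $h_Z=\sum_{Y\subseteq Z}(-1)^{|Z\setminus Y|}\,h|_Y$, where $h|_Y$ is $h$ with the variables outside $Y$ set to zero.
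\end{proof}

\section{Cosmash associativity}\label{Section Cosmash}

Let $X$, $Y$ and $Z$ be algebras in a variety $\cV$, and write $+$ for the coproduct in~$\cV$.

\begin{definition}[\cite{CJ,HVdL,RVV}]
    The \defn{binary} and \defn{ternary cosmash products} are the kernels of the canonical morphisms below:
    \begin{align*}
        X\diamond Y           & =\ker\bigl(X+Y\to X\times Y\bigr),                    \\
        X\diamond Y\diamond Z & =\ker\bigl(X+Y+Z\to (X+Y)\times(X+Z)\times(Y+Z)\bigr).
    \end{align*}
    The inclusion of $Y\diamond Z$ into $Y+Z$ induces a morphism $X+(Y\diamond Z)\to X+Y+Z$, which restricts to the \defn{comparison map}
    \[
        \Phi_{X,Y,Z}\colon X\diamond(Y\diamond Z)\to X\diamond Y\diamond Z.
    \]
    The variety $\cV$ is \defn{cosmash associative} if all of these maps are bijective.
\end{definition}

Up to the symmetry of coproducts, the comparison map with domain $(X\diamond Y)\diamond Z$ is $\Phi_{Z,X,Y}$, so it need not be considered separately.

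For disjoint sets $S$ and $S'$, the subalgebra $F(S)\diamond F(S')$ of $F(S)+F(S')=F(S\cup S')$ is the span of the \defn{mixed} words, those containing both a letter of $S$ and a letter of $S'$. Indeed, every element of $F(S\cup S')$ is a sum $v+v'+w$, with $v\in F(S)$, $v'\in F(S')$ and $w$ a combination of mixed words, and its image in $F(S)\times F(S')$ is $(v,v')$.

The easy half of the classification goes back to~\cite{CJ}; see also~\cite[Section~6]{RVV}.

\begin{proposition}\label{Proposition Examples}
    The varieties $\CA$, $\ABALG$ and $\TRIV$ are cosmash associative.
\end{proposition}
\begin{proof}
    In $\ABALG$ and $\TRIV$, coproducts are direct sums, so all cosmash products are zero. In $\CA$ we have $X+Y=X\oplus Y\oplus(X\otimes Y)$, where $x\otimes y$ is the product of $x\in X$ and $y\in Y$. Thus $X+Y+Z$ is the direct sum of seven tensor products, one for each non-empty selection of the three algebras. Sending one of the algebras to zero is the projection onto the summands in which it does not occur. Hence $X\diamond Y=X\otimes Y$ and $X\diamond Y\diamond Z=X\otimes Y\otimes Z$, and $\Phi_{X,Y,Z}$ is the bijection $x\otimes(y\otimes z)\mapsto x\otimes y\otimes z$.
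\end{proof}

\section{Surjectivity and injectivity of the comparison maps}\label{Section Comparison}

In this section, $\cV$ is a homogeneous variety. We extract the only two consequences of cosmash associativity that we need. The first is one implication of~\cite[Proposition~7.1]{RVV}.

\begin{lemma}\label{Lemma Surjective}
    If the comparison maps of $\cV$ are surjective, then so is
    \[
        \mu_a\colon E\otimes P(b,c)\to P(a,b,c).
    \]
\end{lemma}
\begin{proof}
    Any $p\in P(a,b,c)$ lies in $F(a)\diamond F(b)\diamond F(c)$. By surjectivity, it belongs to the subalgebra of $F(a,b,c)$ generated by $a$ and $F(b)\diamond F(c)$. So $p$ is a linear combination of products whose factors are copies of $a$ and mixed words in $b$ and $c$. The only such products which are multilinear in $\{a,b,c\}$ are $a(bc)$, $a(cb)$, $(bc)a$ and $(cb)a$. Applying $\pi_{\{a,b,c\}}$, we see that $p$ lies in their span, which is the image of $\mu_a$.
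\end{proof}

The second takes the place of the independence results~\cite[5.7, 5.8 and 8.9]{RVV}.

\begin{lemma}\label{Lemma Injective}
    If the comparison maps of $\cV$ are injective, then so is
    \[
        \mu_a\colon E\otimes P(S)\to P(S\cup\{a\})
    \]
    whenever $|S|\geq 2$ and $a\notin S$.
\end{lemma}
\begin{proof}
    Choose $b\in S$ and put $Y=F(b)\diamond F(S\setminus\{b\})$, so that $P(S)\subseteq Y\subseteq F(S)$. A product of two mixed words contains $b$ at least twice. Hence $\pi_S(vv')=0$ for all $v$, $v'\in Y$.

    Let $t=\sum_i e_i\otimes u_i$ be in the kernel of $\mu_a$. The element $w=\sum_i e_i(a,u_i)$, \emph{calculated in the coproduct $F(a)+Y$}, belongs to $F(a)\diamond Y$. The comparison map sends it to $\mu_a(t)=0$, so $w=0$.

    Let $N$ be the quotient of $F(x,y)$ by the ideal spanned by the words with a repeated letter. Since $\pi_{\{x,y\}}$ vanishes on this ideal, $E$ embeds into $N$. For any linear form $\xi$ on $P(S)$, the map
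    \[
        Y\to N\colon v\mapsto \xi(\pi_S(v))\,y
    \]
    is an algebra morphism, because it vanishes on products and $yy=0$ in $N$. Together with $a\mapsto x$, it induces a morphism $F(a)+Y\to N$ which sends $w$ to $\sum_i\xi(u_i)e_i$. This element of $E$ is therefore zero for every $\xi$, which means that $t=0$.
\end{proof}

\section{The homogeneous case}\label{Section Homogeneous}

We shall use the two-dimensional case of Burnside's theorem on matrix algebras (see~\cite{LR}), and recall the usual proof by operators of rank one.

\begin{lemma}\label{Lemma Burnside}
    Let $W$ be a two-dimensional vector space over an algebraically closed field, and let $\cA$ be a linear subspace of $\End(W)$ which is closed under composition. If the elements of $\cA$ have no common eigenvector, then $\cA=\End(W)$.
\end{lemma}
\begin{proof}
    Let $\cB$ be the algebra spanned by $\cA$ and the identity. Some element of $\cA$ is not a scalar. Subtracting an eigenvalue, we obtain an operator $R\colon u\mapsto\varphi(u)v$ of rank one in $\cB$. Neither the line through $v$ nor the line $\ker(\varphi)$ is invariant under~$\cB$, so $\cB v=W$ and $\varphi\cB=W^*$. Thus $\cB R\cB$ contains all operators of rank one, and $\cB=\End(W)$. This algebra is simple, and $\cA$ is a non-zero ideal in it.
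\end{proof}

We now come to the step which in~\cite[Proposition~8.12]{RVV} is done by computer.

\begin{proposition}\label{Proposition Degree Two}
    In a cosmash associative homogeneous variety, $\dim E\leq 1$.
\end{proposition}
\begin{proof}
    Suppose, on the contrary, that $m_1=xy$ and $m_2=yx$ form a basis of $E$. We shall only use the conclusions of Lemmas~\ref{Lemma Surjective} and~\ref{Lemma Injective}, and substitution in multilinear identities. All of these remain valid when the algebras $F(S)$ and their subspaces $P(S)$ are tensored with an extension field of $\fK$. So we may assume that $\fK$ is algebraically closed.

    By those two lemmas, we have isomorphisms
    \[
        E\otimes P(b,c)\xrightarrow{\ \mu_a\ }P(a,b,c)\xleftarrow{\ \mu_c\ }E\otimes P(a,b).
    \]
    The first shows that there are unique linear operators $T_{ij}$ on $E$ such that
    \begin{equation}\label{Eq Rule}
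        m_j\bigl(e(a,b),c\bigr)=\sum_i\,(T_{ij}e)\bigl(a,m_i(b,c)\bigr)
    \end{equation}
    for all $e\in E$. Here and below, all indices run through $\{1,2\}$.

    \smallskip
    \emph{Degree three: the $T_{ij}$ have no common eigenvector.}
    Suppose that $e$ is one. Write $u*v$ for $e(u,v)$, and $E(u,v)=E(v,u)$ for the span of $uv$ and $vu$. By~\eqref{Eq Rule}, the space $E(a*b,c)=\mu_c(E\otimes(a*b))$ is contained in $a*P(b,c)=\mu_a(e\otimes P(b,c))$. Both have dimension $2$, so
    \[
        E(a*b,c)=a*P(b,c).
    \]
    Permuting the letters gives $E(b*a,c)=b*P(a,c)=E(b*c,a)$. Therefore
    \[
        E(a*b,c)\cap E(b*a,c)=\bigl(a*P(b,c)\bigr)\cap E(b*c,a).
    \]
    Under $\mu_c$, the left hand side corresponds to
    \[
        E\otimes\bigl(\fK(a*b)\cap\fK(b*a)\bigr),
    \]
    which has dimension $0$ or $2$. Under $\mu_a$, the right hand side corresponds to
    \[
        \bigl(e\otimes P(b,c)\bigr)\cap\bigl(E\otimes(b*c)\bigr)=\fK\bigl(e\otimes(b*c)\bigr),
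    \]
    which has dimension $1$. So no such $e$ exists.

    \smallskip
    \emph{Degree four: the contradiction.}
    Fix $j$ and $l$. By Lemma~\ref{Lemma Surjective}, there are $w_1$, $w_2\in P(c,d)$ such that
    \begin{equation}\label{Eq Rebracket}
        m_l\bigl(m_j(b,c),d\bigr)=\sum_r m_r(b,w_r).
    \end{equation}
    Substitute $e(a,b)$ for $b$ in this identity, and apply~\eqref{Eq Rule} twice on the left and once on the right. For every $e\in E$, this gives
    \[
        \sum_{i,k}\,(T_{kl}T_{ij}e)\bigl(a,m_k(m_i(b,c),d)\bigr)
        =\sum_{r,s}\,(T_{sr}e)\bigl(a,m_s(b,w_r)\bigr).
    \]
    Since $\mu_a$ is injective on $E\otimes P(b,c,d)$, it follows that
    \begin{equation}\label{Eq Pentagon}
        \sum_{i,k}T_{kl}T_{ij}\otimes m_k\bigl(m_i(b,c),d\bigr)
        =\sum_{r,s}T_{sr}\otimes m_s(b,w_r)
    \end{equation}
    in $\End(E)\otimes P(b,c,d)$.

    The four elements $m_k(m_i(b,c),d)$ are linearly independent, because $\mu_d$ is injective on $E\otimes P(b,c)$. So by~\eqref{Eq Pentagon}, every product $T_{kl}T_{ij}$ lies in the span of the $T_{sr}$. This span is thus closed under composition, and by Lemma~\ref{Lemma Burnside} it is $\End(E)$. Hence the four operators $T_{sr}$ form a basis of $\End(E)$, and we may define a linear form $\varepsilon$ on $\End(E)$ by $\varepsilon(T_{sr})=\delta_{sr}$ (the Kronecker delta). Applying $\varepsilon\otimes 1$ to~\eqref{Eq Pentagon} and using~\eqref{Eq Rebracket}, we find
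    \[
        \sum_{i,k}\varepsilon(T_{kl}T_{ij})\,m_k\bigl(m_i(b,c),d\bigr)
        =\sum_r m_r(b,w_r)=m_l\bigl(m_j(b,c),d\bigr).
    \]
    Comparing coefficients yields $\varepsilon(T_{kl}T_{ij})=\delta_{kl}\delta_{ij}=\varepsilon(T_{kl})\varepsilon(T_{ij})$ for all $i$, $j$, $k$, $l$. So $\varepsilon$ is multiplicative, and its kernel is a three-dimensional ideal of the simple algebra $\End(E)\cong M_2(\fK)$. This is impossible.
\end{proof}

What remains is a calculation with two scalars, similar to those in~\cite[Lemma~7.4 and Proposition~8.10]{RVV}.

\begin{theorem}\label{Theorem Homogeneous}
    Over any field $\fK$, every cosmash associative homogeneous variety is contained in $\CA$.
\end{theorem}
\begin{proof}
    If $E=0$, then the variety is contained in $\ABALG\subseteq\CA$. Otherwise $\dim E=1$ by Proposition~\ref{Proposition Degree Two}. Exchanging $x$ and $y$ shows that $xy$ and $yx$ are both non-zero, so $yx=\lambda xy$ is an identity for some $\lambda\neq 0$. By Lemma~\ref{Lemma Injective}, the elements $a(bc)$, $(ab)c$ and $a(b(cd))$ of the free algebra are non-zero. By Lemma~\ref{Lemma Surjective}, $a(bc)$ spans $P(a,b,c)$, so $(ab)c=\kappa\,a(bc)$ is an identity for some $\kappa\neq 0$. Now
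    \begin{align*}
        ((ab)c)d & =\kappa\,(ab)(cd)=\kappa^2\,a(b(cd)),                    \\
        ((ab)c)d & =\kappa\,(a(bc))d=\kappa^2\,a((bc)d)=\kappa^3\,a(b(cd)).
    \end{align*}
    Hence $\kappa=1$, and the algebras are associative. Moving $a$ past $bc$ at once, or one letter at a time, we then get $\lambda\,abc=bca=\lambda^2\,abc$. Hence $\lambda=1$, and the algebras are commutative.
\end{proof}

\section{The operadic case}\label{Section Operadic}

Lemma~\ref{Lemma Injective} holds in all degrees, so it also rules out further multilinear identities.

\begin{theorem}\label{Theorem Operadic}
    Over any field $\fK$, the cosmash associative operadic varieties are precisely $\CA$, $\ABALG$ and $\TRIV$.
\end{theorem}
\begin{proof}
    These three are cosmash associative by Proposition~\ref{Proposition Examples}. Conversely, let $\cV$ be operadic and cosmash associative.

    If $E=0$, then $\cV$ is a class of vector spaces with zero multiplication, closed under isomorphisms, products and subspaces. So it is $\TRIV$ or $\ABALG$.

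    If $E\neq0$, then $P(S)\neq 0$ for $|S|=1$ and $|S|=2$, and hence for every finite non-empty $S$, by Lemma~\ref{Lemma Injective} and induction. By Theorem~\ref{Theorem Homogeneous} we have $\cV\subseteq\CA$, so this says that no product $x_1\cdots x_n$ of distinct variables is an identity of $\cV$. Modulo commutativity and associativity, each multilinear identity of $\cV$ has the form $\alpha\,x_1\cdots x_n$ with $\alpha\in\fK$. Necessarily $\alpha=0$, so this identity already holds in~$\CA$. Since $\cV$ is defined by multilinear identities, $\cV=\CA$.
\end{proof}

\section{Final remarks}\label{Section Final}

\subsection{The pentagon equation}\label{Subsection Pentagon}
Rule~\eqref{Eq Rule} describes a change of brackets as an invertible operator on $E\otimes E$ with blocks $T_{ij}$. Equation~\eqref{Eq Pentagon} compares the two ways around the pentagon of bracketings of four letters, and is the matrix version of the equation $\kappa^2=\kappa^3$ above. Baaj and Skandalis~\cite{BS} constructed a Hopf algebra from the blocks of a finite-dimensional unitary solution of the pentagon equation. Davydov~\cite[Section~5]{Davydov} and Militaru~\cite{Militaru} did so for invertible solutions over any field. Our span of the $T_{ij}$ is modelled on their algebra, and $\varepsilon$ on its counit. Dimension two lets us dispense with the comultiplication, the antipode and the theory of Hopf modules.

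\subsection{Other varieties}
Every variety over an infinite field is homogeneous, and every variety over a field of characteristic zero is operadic~\cite[Chapter~1]{ZSSS}. As noted in~\cite{RVV}, Theorems~\ref{Theorem Homogeneous} and~\ref{Theorem Operadic}, respectively, then apply to all varieties. In positive characteristic there are non-operadic examples~\cite[Section~10]{RVV}, which we have not tried to classify. One of them is the variety of Boolean rings, where the identity $xx=x$ makes the conclusion of Lemma~\ref{Lemma Projection} fail. Our argument leaves open whether every cosmash associative variety over a finite field is contained in $\CA$.

\end{document}
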